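\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{An Elementary Approach to Upper Bounds in Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik and Tcheremchantsev that bounds wavepacket
spreading in one dimension by means of transfer matrices at complex energies. It consists
in applying the inequality $\|(H-z)w\| \ge \Im z \, \|w\|$ to one explicit vector $w$, and
it yields the original bound on outside probabilities with explicit constants.

We also give an elementary proof of their sub-ballistic bound for the Fibonacci operator.
A three-term inequality for the imaginary parts of traces replaces both the analysis of
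periodic spectra and the Koebe Distortion Theorem. The argument works for every coupling
greater than seven.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle with Hamiltonian $H$ and initial state $\psi$ is described at time $t$
by the vector $e^{-itH}\psi$. When $H$ is a Schr\"odinger operator and $\psi$ is localized,
one would like to know how far the particle has traveled by time $t$. A lower bound only
has to exhibit some part of the wavepacket that moves. An upper bound on the moments of the
position has to account for all of it, including tails of very small weight.

For one-dimensional operators, Killip, Kiselev, and Last \cite{KKL} showed how to confine a
fixed fraction of the wavepacket. Damanik and Tcheremchantsev \cite{DT} then found a
criterion that confines all of it: if the transfer matrices at energies $E+i/T$ become
large within distance $N$ of the origin, then the particle is unlikely to be beyond $N$ on
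the time scale $T$. They used it to establish anomalous transport for the Fibonacci
operator. Versions of the criterion are now available without time averaging \cite{DT2},
for off-diagonal models \cite{M}, and for quantum walks \cite{DFO}.

The substance of the criterion is an estimate for the tail of the Green function. In
\cite{DT} it is proved by comparing $H$ with two operators whose potentials are constant
beyond $N$, computing their resolvents with the help of $m$-functions, and combining the
two results. The simplest proof we know of is due to Jitomirskaya and Schulz-Baldes
\cite[Proposition~2]{JS}. They decouple the half-line operator at $N$, apply the resolvent
identity, and use Cramer's rule to relate the four entries of the transfer matrix to Green
functions of two finite boxes. A second resolvent identity leads to the whole line, where
their estimate carries a factor $T^6$ in place of the $T^4$ of \cite{DT}. Both papers use
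the Combes--Thomas estimate for energies away from the spectrum.

Our purpose is to show that one can work with $H$ alone. We attach an arbitrary solution of
the difference equation to the tail of the Green function. The resulting vector satisfies
the equation except at three sites, and the trivial resolvent bound then gives the
estimate, on the whole line and with the factor $T^4$. No auxiliary operator and no formula
for a Green function or a transfer matrix entry is needed. The way the two pieces are
joined is borrowed from the classical construction of the Green function out of two
solutions and their Wronskian; see, for example, \cite[Chapter~1]{Te}.

The application to the Fibonacci operator can be shortened as well. The proof in \cite{DT}
rests on Raymond's description of the bands of the periodic approximants \cite{R}, on the
derivative bounds of \cite{KKL} on these bands, and on the Koebe Distortion Theorem, which
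carries the information into the complex plane. We fix one non-real energy and follow a
single orbit of the trace map. The imaginary parts of its small terms grow geometrically,
so there can only be logarithmically many such terms.

\section{Statement of the Results and Overview}

Let $V$ be bounded and real-valued, and let
\begin{equation}\label{oper}
[H\psi](n) = \psi(n+1) + \psi(n-1) + V(n)\psi(n)
\end{equation}
act in $\ell^2(\Z)$. The half-line is discussed at the end of Section~3. Throughout, $K \ge
4$ is such that $\sigma(H) \subseteq [-K+1,K-1]$, and $T \ge 1$. The time-averaged
distribution of the particle is
$$
a(n,T) = \frac{2}{T} \int_0^\infty e^{-2t/T} |\langle e^{-itH}\delta_1,\delta_n \rangle|^2
\, dt ,
$$
and the \textit{outside probabilities} are
$$
P_r(N,T) = \sum_{n > N} a(n,T), \quad P_l(N,T) = \sum_{n < -N} a(n,T), \quad P(N,T) =
\sum_{|n| > N} a(n,T).
$$
As in \cite{DT,GKT}, we use the \textit{transport exponents}
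$$
\beta^+(p) = \limsup_{T \to \infty} \frac{\log \sum_n |n|^p a(n,T)}{p \log T}, \quad p > 0,
$$
and
$$
\alpha_u^+ = \sup \Big\{ \alpha \ge 0 : \limsup_{T \to \infty} \frac{\log P(T^\alpha -
2,T)}{\log T} > -\infty \Big\}.
$$
The exponent $\alpha_u^-$ is defined in the same way with $\liminf$.

The transfer matrix $\Phi(n,z)$ maps $(u(1),u(0))^\top$ to $(u(n+1),u(n))^\top$ whenever
$u$ solves
\begin{equation}\label{eve}
u(n+1) + u(n-1) + V(n)u(n) = z u(n).
\end{equation}
In particular,
\begin{equation}\label{norm}
\|\Phi(n,z)\|^2 = \max_u \big( |u(n)|^2 + |u(n+1)|^2 \big),
\end{equation}
where $u$ runs through the \textit{normalized} solutions, that is, those with $|u(0)|^2 +
|u(1)|^2 = 1$. Put
\begin{align*}
I_r(N,T) & = \int_{-K}^K \Big( \max_{1 \le n \le N} \|\Phi(n,E+\tfrac{i}{T})\|^2 \Big)^{-1}
dE, \\
I_l(N,T) & = \int_{-K}^K \Big( \max_{1 \le -n \le N} \|\Phi(n,E+\tfrac{i}{T})\|^2
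\Big)^{-1} dE.
\end{align*}
The main result is the following; it is \cite[Theorem~1]{DT}.

\begin{theorem}\label{t.crit}
Let $C > 0$ and $\alpha \in (0,1)$. If $I_r(CT^\alpha,T)$ and $I_l(CT^\alpha,T)$ are
$O(T^{-m})$ for all $m \ge 1$, then $\alpha_u^+ \le \alpha$, and $\beta^+(p) \le \alpha$
for all $p > 0$. If the hypothesis holds only along a sequence $T_k \to \infty$, then
$\alpha_u^- \le \alpha$.
\end{theorem}

It will follow from the quantitative bound of Theorem~\ref{t.out} below, which is
\cite[Theorem~7]{DT} with explicit constants.

Next, let $\phi = (\sqrt5+1)/2$. The Fibonacci operator is \eqref{oper} with
\begin{equation}\label{fib}
V(n) = \lambda \chi_{[1-1/\phi,1)}(n/\phi \bmod 1).
\end{equation}

\begin{theorem}\label{t.fib}
Let $V$ be given by \eqref{fib} with $\lambda > 7$, and set
$$
\zeta = \frac{\lambda - 4 + \sqrt{(\lambda-4)^2 - 4}}{2}, \qquad \alpha(\lambda) = \frac{2
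\log \phi}{\log \zeta}.
$$
Then $\alpha_u^+ \le \alpha(\lambda) < 1$, and $\beta^+(p) \le \alpha(\lambda)$ for all $p
> 0$.
\end{theorem}

\noindent\textit{Remarks.} (a) This contains \cite[Theorem~3]{DT}, where $\lambda \ge 8$
and $\zeta$ is replaced by the smaller number $\frac12 (\lambda - 4 + \sqrt{(\lambda-4)^2 -
12})$. At $\lambda = 8$ the two bounds are about $0.731$ and $0.876$.\\[1mm]
(b) The point of Theorem~\ref{t.fib} is its proof. Damanik, Gorodetski, and Yessen
\cite{DGY} have identified $\alpha_u^\pm$ for every $\lambda > 0$ in terms of the
hyperbolic dynamics of the trace map, by much deeper methods.

\medskip

Section~3 contains the complete proof of Theorem~\ref{t.crit}, and Section~4 that of
Theorem~\ref{t.fib}. The only results we quote are Plancherel's theorem and, in Section~4,
the trace recursion and the reflection symmetry of the Fibonacci potential. Section~5
collects a few remarks.

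\section{Bounding the Tail of the Wavepacket}

In this section we estimate the outside probabilities and deduce Theorem~\ref{t.crit}.

\begin{theorem}\label{t.out}
For every integer $N \ge 1$ and every $T \ge 1$,
\begin{align*}
P_r(N,T) & \le K e^{-2N/K} + 6 T^3 I_r(N,T), \\
P_l(N,T) & \le K e^{-2N/K} + 6 T^3 I_l(N,T).
\end{align*}
\end{theorem}

Write $z = E + i/T$. Since $H$ is self-adjoint,
\begin{equation}\label{triv}
\|w\| \le T \|(H-z)w\| \quad \text{for all } w \in \ell^2(\Z).
\end{equation}
The following lemma is the heart of the matter.

\begin{lemma}\label{l.glue}
Let $g = (H-z)^{-1}\delta_j$ with $j \in \{0,1\}$, and let $u$ be a normalized solution of
\eqref{eve}. Then
$$
|u(m)| \, \|\chi_{[m,\infty)} g\| \le 3T^2 \quad (m \ge 1), \qquad |u(m)| \,
\|\chi_{(-\infty,m]} g\| \le 3T^2 \quad (m \le 0).
$$
\end{lemma}

\begin{proof}
The reflection $n \mapsto 1-n$ interchanges the two claims, so let $m \ge 1$. Define
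$$
w(n) = \begin{cases} 0 & n \le 0, \\ g(m) u(n) & 1 \le n \le m, \\ u(m) g(n) & n \ge m.
\end{cases}
$$
Each of the three pieces solves \eqref{eve}, so only the junctions contribute to $(H-z)w$.
With $W(n) = u(n)g(n+1) - u(n+1)g(n)$, we find (also for $m = 1$)
$$
(H-z)w = g(m) \big( u(1)\delta_0 - u(0)\delta_1 \big) + W(m) \delta_m .
$$
The first term has norm $|g(m)| \le \|g\| \le T$. For the second, the equations for $u$ and
$g$ give $W(n) - W(n-1) = u(n)\delta_j(n)$, and hence
$$
|W(m)| \le |W(0)| + |u(1)| \le \|g\| + 1 \le 2T.
$$
By \eqref{triv}, $|u(m)| \, \|\chi_{[m,\infty)} g\| \le \|w\| \le 3T^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.out}]
Let $g = (H-z)^{-1}\delta_1 = i \int_0^\infty e^{itz} e^{-itH} \delta_1 \, dt$.
Plancherel's theorem gives the usual formula (compare \cite{DT,KKL})
\begin{equation}\label{pars}
P_r(N,T) = \frac{1}{\pi T} \int_\R \|\chi_{(N,\infty)} g\|^2 \, dE.
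\end{equation}
For $1 \le n \le N$, apply Lemma~\ref{l.glue} with $m = n$ and $m = n+1$, add the squares,
and maximize over $u$. By \eqref{norm},
\begin{equation}\label{tail}
\|\Phi(n,z)\|^2 \, \|\chi_{(N,\infty)} g\|^2 \le 18 T^4 .
\end{equation}
Thus the energies $|E| \le K$ contribute at most $6T^3 I_r(N,T)$ to \eqref{pars}.

For $|E| > K$, expand $g = -\sum_{k \ge 0} z^{-k-1} H^k \delta_1$. The terms with $k < N$
are supported in $[-N,N]$, so
$$
\|\chi_{(N,\infty)} g\| \le \frac{1}{|E|} \sum_{k \ge N} \Big( \frac{K-1}{K} \Big)^k \le
\frac{K e^{-N/K}}{|E|}.
$$
These energies therefore contribute at most $K e^{-2N/K}$. For $P_l$, replace $(N,\infty)$
by $(-\infty,-N)$ and use the second half of Lemma~\ref{l.glue} with $m = n, n+1$, where
$-N \le n \le -1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.crit}]
Let $N = \lfloor CT^\alpha \rfloor$. By Theorem~\ref{t.out}, $P(N,T) = O(T^{-m})$ for all
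$m$. If $\alpha' > \alpha$, then $T^{\alpha'} - 2 \ge N$ for large $T$, and so $\alpha_u^+
\le \alpha$. The same reasoning along $T_k$ bounds $\alpha_u^-$.

For the moments we need the standard ballistic bound, whose proof we include. Expanding the
exponential and discarding the terms supported in $[-n,n]$, we get
$$
\|\chi_{\Z \setminus [-n,n]} e^{-itH} \delta_1\| \le \sum_{k \ge n} \frac{(Kt)^k}{k!} \le
e^{-n} \sum_{k \ge 0} \frac{(eKt)^k}{k!} \le e^{3Kt - n}.
$$
The left side is at most one, so its square is bounded by its power $1/(3KT)$. Averaging in
$t$ gives $P(n,T) \le 2 e^{-n/(3KT)}$. Since $T < \sqrt n$ for $n > T^2$,
$$
\sum_n |n|^p a(n,T) \le N^p + T^{2p} P(N,T) + 2 \sum_{n > T^2} n^p e^{-(n-1)/(3K\sqrt n)} =
N^p + O(1).
$$
Hence $\beta^+(p) \le \alpha$.
\end{proof}

\noindent\textit{Remark.} For the Dirichlet operator in $\ell^2(\{1,2,\ldots\})$, take $j =
1$, set $g(0) = 0$, and omit the term containing $\delta_0$ in the proof of
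Lemma~\ref{l.glue}. Nothing else changes, and only $P_r$ and $I_r$ occur. Other boundary
conditions amount to changing $V(1)$.

\section{The Fibonacci Operator}

In this section we verify the hypothesis of Theorem~\ref{t.crit} for the potential
\eqref{fib} with $\lambda > 7$. Let $F_0 = F_1 = 1$ and $F_{k+1} = F_k + F_{k-1}$, so that
$\phi^{k-1} \le F_k \le \phi^k$. Fix $z = E + i/T$ and put
$$
t_{-1} = 2, \qquad t_0 = z, \qquad t_k = \mathrm{Tr} \, \Phi(F_k,z) \quad (k \ge 1).
$$
In particular, $t_1 = z - \lambda$. We use two classical facts, for which we refer to
S\"ut\H{o} \cite{S}. The first is that $V(-n) = V(n-1)$ for $n \ge 2$. The second is the
recursion
\begin{equation}\label{rec}
t_{k+2} = t_{k+1} t_k - t_{k-1} \qquad (k \ge 0),
\end{equation}
together with its conserved quantity
\begin{equation}\label{inv}
t_{k-1}^2 + t_k^2 + t_{k+1}^2 - t_{k-1} t_k t_{k+1} = \lambda^2 + 4 .
\end{equation}
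These are polynomial identities in $z$, so they hold at complex energies.

Call a trace \textit{small} if its modulus is at most $2$, and \textit{large} otherwise.
Write $y(p) = |\Im p|$. The identity $\Im(pq) = p \, \Im q + \bar q \, \Im p$ gives
\begin{equation}\label{leib}
|p| \, y(q) - |q| \, y(p) \le y(pq) \le |p| \, y(q) + |q| \, y(p).
\end{equation}
We also note that if $\Re(p^2) \ge s^2$ with $s \ge 0$, then $|\Re p| \ge s$, and therefore
\begin{equation}\label{root}
2s \, y(p) \le y(p^2).
\end{equation}

The next two lemmas are modeled on the derivative estimates of Killip, Kiselev, and Last
\cite[Section~5]{KKL}, who solve \eqref{inv} for the large trace and differentiate with
respect to a real energy. Here $y$ takes the place of the derivative and \eqref{leib} that
of the product rule.

\begin{lemma}\label{l.large}
Let $a,b,L$ be three consecutive traces, in any order, with $a$ and $b$ small. Then $|L|
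\ge \lambda - 2$ and $y(L) \le 2y(a) + 2y(b)$.
\end{lemma}

\begin{proof}
By \eqref{inv}, $\lambda^2 + 4 \le |L|^2 + 4|L| + 8$, which is the first claim. For $p = 2L
- ab$, the identity \eqref{inv} reads
$$
p^2 = 4\lambda^2 + (4-a^2)(4-b^2).
$$
Thus $\Re(p^2) \ge 4\lambda^2 - 64 \ge 8^2$, and \eqref{root} and \eqref{leib} give
$$
16 \, y(p) \le 8y(a^2) + 8y(b^2) \le 32 \big( y(a) + y(b) \big).
$$
Finally, $2y(L) \le y(p) + y(ab) \le 4y(a) + 4y(b)$.
\end{proof}

\begin{lemma}\label{l.conv}
Let $a,b,c$ be three successive small terms of the sequence $(t_k)$, with at most one large
term between $a$ and $b$ and at most one between $b$ and $c$. Then
$$
(\lambda - 4) \, y(b) \le y(a) + y(c).
$$
\end{lemma}

\begin{proof}
Put $Y = y(a) + y(c)$ and $s = \lambda - 2$. By Lemma~\ref{l.large}, three consecutive
traces cannot all be small. This leaves two cases.

\textit{Case 1: the traces are $a,L,b,c$ or $a,b,L,c$.} By \eqref{rec} and \eqref{inv},
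$$
bL = a + c, \qquad L^2 = \lambda^2 + 4 + ac - b^2 .
$$
In particular, $\Re(L^2) \ge \lambda^2 - 4 \ge s^2$. Applying \eqref{leib} and \eqref{root}
to the two identities, we obtain
$$
s \, y(b) \le Y + 2y(L), \qquad s \, y(L) \le Y + 2y(b).
$$
Hence $(s^2 - 4) y(b) \le (s+2) Y$, which is the claim.

\textit{Case 2: the traces are $a,L,b,L',c$.} Now \eqref{rec} gives $a = bL - L'$ and $c =
bL' - L$. For $\sigma = \pm 1$, it follows that
$$
a + \sigma c = (b - \sigma)(L + \sigma L'), \qquad a - \sigma c = (b + \sigma)(L - \sigma
L').
$$
Choose $\sigma$ with $|b + \sigma| \ge 1$, and let $Q = L + \sigma L'$. The second identity
shows that $|L - \sigma L'| \le 4$. By the parallelogram law and Lemma~\ref{l.large},
$$
|Q|^2 \ge 4(\lambda-2)^2 - 16 \ge (2\lambda - 6)^2, \qquad y(Q) \le 2Y + 4y(b).
$$
The first identity now gives $|b - \sigma| \le 4/|Q| \le 1/2$ and then, by \eqref{leib},
$$
(2\lambda - 6) \, y(b) \le |Q| \, y(b - \sigma) \le Y + \tfrac12 y(Q) \le 2Y + 2y(b).
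$$
This is again the claim.
\end{proof}

We can now bound the time it takes the orbit to escape. The growth after that time is
obtained by S\"ut\H{o}'s argument \cite{S}.

\begin{prop}\label{p.esc}
For every $E \in \R$ and $T \ge 1$, there is an integer $\ell$ with $0 \le \ell \le 2 + 2
\log(2T)/\log \zeta$ such that
$$
|t_{\ell+2+j}| \ge 2 \, (3/2)^{F_j} \quad \text{for all } j \ge 0.
$$
\end{prop}

\begin{proof}
Let $\ell \ge 0$ be the first index for which $t_\ell$ and $t_{\ell+1}$ are both large,
with $\ell = \infty$ if there is none. To bound $\ell$, we may assume $\ell > 0$. Let $-1 =
k_0 < k_1 < \cdots$ be the indices of the small traces before $\ell$, and put $y_j =
y(t_{k_j})$. Successive indices differ by at most two, so $k_j \le 2j-1$. In particular,
$t_{k_1}$ is $z$ or $z - \lambda$, so that $y_0 = 0$ and $y_1 = 1/T$. Since $\zeta +
\zeta^{-1} = \lambda - 4$, Lemma~\ref{l.conv} says that
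$$
y_{j+1} - \zeta y_j \ge \zeta^{-1} (y_j - \zeta y_{j-1}).
$$
By induction, all these differences are positive. Therefore
$$
\zeta^{j-1}/T \le y_j \le 2 \qquad (j \ge 1).
$$
So there is a last index $k_J$, with $J \le 1 + \log(2T)/\log\zeta$, and $\ell = k_J + 1
\le 2J$.

Let $r_k = |t_k|/2$. The inequalities
$$
r_k > 1, \qquad r_{k+1} > 1, \qquad r_{k-1} \le r_k r_{k+1}
$$
hold for $k = \ell$, because $t_{\ell-1}$ is small. If they hold for $k$, then \eqref{rec}
gives
$$
r_{k+2} \ge 2 r_k r_{k+1} - r_{k-1} \ge r_k r_{k+1},
$$
and so they hold for $k+1$. Moreover, $\max\{r_\ell, r_{\ell+1}\} > 3/2$, since otherwise
\eqref{inv} would give $\lambda^2 + 4 \le 4 + 9 + 9 + 18$. Thus $r_{\ell+2}, r_{\ell+3} \ge
3/2$, and $r_{k+2} \ge r_k r_{k+1}$ yields the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fib}]
From $\zeta + \zeta^{-1} > 3 = \phi^2 + \phi^{-2}$ we get $\alpha(\lambda) < 1$. Fix $0 <
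\nu < 1 - \alpha(\lambda)$ and take $K = \lambda + 3$. Given $E$ and $T$, let $\ell$ be as
in Proposition~\ref{p.esc}, and put $j = \lceil \nu \log T / \log \phi \rceil$ and $N =
F_{\ell+2+j}$. Then
$$
N \le \phi^5 (2T)^{\alpha(\lambda)} T^\nu, \qquad \|\Phi(N,z)\| \ge \tfrac12 |t_{\ell+2+j}|
\ge (3/2)^{T^\nu/\phi}.
$$
Both bounds are uniform in $E$. Hence $I_r(CT^{\alpha(\lambda)+\nu},T)$ decays faster than
any power of $T$ when $C$ is large enough.

By the symmetry of $V$, if $u$ solves \eqref{eve}, then $n \mapsto u(-1-n)$ solves it at
all $n \ge 1$. Consequently,
$$
\Phi(-N-2,z) = S \, \Phi(N,z) \, S \, \Phi(-2,z), \qquad S = \begin{pmatrix} 0 & 1 \\ 1 & 0
\end{pmatrix}.
$$
As $\Phi(-2,z)^{-1}$ is bounded for $|z| \le K+1$, the integral $I_l$ decays in the same
way. Apply Theorem~\ref{t.crit} with $\alpha = \alpha(\lambda) + \nu$ and let $\nu \to 0$.
\end{proof}

\section{Concluding Remarks}

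The stability theorem and the bounds for quasi-periodic potentials in \cite{DT} use
\cite[Theorem~7]{DT} only through its statement. They may therefore be based on
Theorem~\ref{t.out}; we have not changed the remaining parts of their proofs. Likewise,
\eqref{tail} is the Green function estimate that is combined with a contour integral in
\cite{DT2} to remove the time average.

The proof of Lemma~\ref{l.glue} uses only the self-adjointness of $H$. Thus \eqref{tail}
holds, with the same constant, for every real potential and every $E \in \R$. The
boundedness of $V$ enters Theorem~\ref{t.out} only when the energies $|E| > K$ are
discarded.

\end{document}
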